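\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\II}{\mathbf I}
\newcommand{\JJ}{\mathbf J}
\newcommand{\KK}{\mathbf K}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Mixed Beauville $2$-groups]{Mixed Beauville $2$-groups of every possible order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 8$ we construct a group of order $2^n$ with a mixed
Beauville structure of signature $(4,4,4)$ whose surface is real. The
range $n\ge8$ is best possible. For $n\ge 11$, the same group has a
second mixed Beauville structure whose surface is not biholomorphic to
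its complex conjugate. Moreover, we show that there are
$2^{n^2/2+o(n^2)}$ mixed Beauville groups of order $2^n$, and that
$2^{n^2/4+o(n^2)}$ of them give rise to real surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to determine {\em all orders} of $2$-groups
with mixed Beauville structures, and to count these groups.

A mixed Beauville structure $u=(G,H,T)$ consists of a finite group $G$,
a subgroup $H$ of index $2$ and a generating pair $T=(x,y)$ of $H$,
subject to conditions recalled in Section~\ref{sec:prelim}. We then
call $G$ a {\em mixed Beauville group}. The orders of $x,y,xy$ form the
{\em signature} of $u$. The structure defines a rigid surface
$S(u)=(C\times C)/G$, which is {\em real} if it has an antiholomorphic
involution.

Bauer, Catanese and Grunewald found two mixed Beauville groups of order
$2^8$, and checked by computer that there are no smaller ones
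\cite[Theorem 0.1 and Remark 4.2]{BCG2}. (These examples superseded
their earlier statement that there are none of order at most $512$.)
Barker, Boston, Peyerimhoff and Vdovina found five further $2$-groups
in \cite{BBPV1}, and in \cite{BBPV2} they obtained an infinite family,
with orders $2^8,2^{14},2^{16},2^{19},2^{24},2^{27},\dots$. The first
surface of their family is real, and none of the others is
biholomorphic to its conjugate. To our knowledge, this is the only
infinite family of mixed Beauville $2$-groups in the literature. The
constructions in \cite{BCG1} and \cite{FP} rest on coprime element
orders and do not produce $2$-groups. More is known in the unmixed
case, where G\"ul \cite{Gul} constructed infinitely many strongly real
Beauville $p$-groups for each prime $p$.

Our first result fills in all the missing orders, with real surfaces
and a fixed signature.

\begin{thm}\label{thm:main}
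For every $n\ge8$ there is a group $G_n$ of order $2^n$ with mixed
Beauville structures $u_n=(G_n,H_n,T)$ and $u_n'=(G_n,H_n,T')$ of
signature $(4,4,4)$ such that the following hold.
\begin{itemize}
\item[(i)] The surface $S(u_n)$ is real for every $n\ge8$.
\item[(ii)] For every $n\ge11$, the surface $S(u_n')$ is not
biholomorphic to $\overline{S(u_n')}$.
\end{itemize}
\end{thm}

Together with \cite[Remark 4.2]{BCG2}, this shows that {\em a mixed
Beauville group of order $2^n$ exists if and only if $n\ge8$}. The
surfaces in Theorem~\ref{thm:main} have holomorphic Euler
characteristic $2^{n-8}$.

Mixed Beauville groups have been regarded as very rare, and it is asked
in \cite{BBPV2} whether any $2$-groups $H$ occur besides the ones found
there. Our second result determines their rate of growth. Groups are
counted up to isomorphism.

\begin{thm}\label{thm:count}
The number of mixed Beauville groups of order $2^n$ is
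$$2^{n^2/2+o(n^2)}.$$
The number of those having a mixed Beauville structure $u$ with $S(u)$
real is
$$2^{n^2/4+o(n^2)},$$
and so is the number of those having one with
$S(u)\cong\overline{S(u)}$. The same formulas hold if the surfaces are
counted instead of the groups.
\end{thm}

Thus, for almost all mixed Beauville groups of order $2^n$, none of the
associated surfaces is biholomorphic to its conjugate. For comparison,
Jaikin-Zapirain's upper bound for the number of {\em all}
$2$-generator groups of order $2^n$ is also $2^{n^2/2+o(n^2)}$ (see
\cite[Section 1]{FGV}). Fern\'andez-Alcober, G\"ul and Vannacci
\cite{FGV} found $p^{n^2/4+o(n^2)}$ unmixed Beauville groups of order
$p^n$ for $p\ge5$, and asked for a lower bound when $p=2$ or $3$.
Theorem~\ref{thm:count} settles the case $p=2$, because $H$ is an
unmixed Beauville group and has at most $|H|^3$ extensions $G$.

Let us describe the proofs, which use no computer calculations. The
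groups $G_n$ are quotients of one four-dimensional crystallographic
group, defined over the Hurwitz quaternions. From \cite{BBPV2} we take
the idea of separating conjugacy classes by two consecutive layers of a
filtration. There, the generators of the infinite group have infinite
order, and the separation fails at certain levels. Our generators have
order $4$, so that one verification serves for all $n\ge8$. For
Theorem~\ref{thm:count}, we show that every finite $2$-generator
$2$-group is a quotient of the group $H$ of a mixed Beauville
structure, with control over the kernel. As in Jaikin-Zapirain's
argument and in \cite{FGV}, we then count normal subgroups of a free
group.

The following question is not addressed here: {\em which triples of
powers of $2$ are signatures of mixed Beauville structures on
$2$-groups?}

\section{Mixed Beauville structures and their surfaces}\label{sec:prelim}

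We use the conventions of \cite{BCG1,BBPV2}. Let $H$ have index $2$ in
the finite group $G$, and fix $g\in G\setminus H$. For
$T=(x,y)\in H\times H$, put $z=(xy)^{-1}$, and let $\Sigma(T)$ be the
union of the $H$-conjugates of $\langle x\rangle$, $\langle y\rangle$
and $\langle z\rangle$. Then $(G,H,T)$ is a {\em mixed Beauville
structure} if
\begin{itemize}
\item[(A)] $H=\langle x,y\rangle$,
\item[(B)] $g\Sigma(T)g^{-1}\cap\Sigma(T)=\{\id\}$,
\item[(C)] $\gamma^2\notin\Sigma(T)$ for all $\gamma\in G\setminus H$.
\end{itemize}
Note that $g\Sigma(T)g^{-1}$ does not depend on the choice of $g$. The
next lemma is standard (compare \cite[Lemma 5]{FG} and
\cite[Lemma 4.2]{FJ}).

\begin{lemma}\label{lem:crit}
Let $G$ be a $2$-group, and let $\Omega$ be the set of involutions in
$\Sigma(T)$. Then {\rm(B)} and {\rm(C)} follow from the two conditions
\begin{itemize}
\item[(B$'$)] $g\Omega g^{-1}\cap\Omega=\emptyset$,
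\item[(C$'$)] $G\setminus H$ contains no involution.
\end{itemize}
It suffices to check these in a quotient $G/N$, with $N\subset H$, in
which $x,y,z$ keep their orders.
\end{lemma}

\begin{proof}
The intersection in (B) is closed under powers, so it contains an
involution unless it is trivial. If $\gamma\notin H$ and
$\gamma^2\in\Sigma(T)$, then also
$\gamma^2\in\gamma\Sigma(T)\gamma^{-1}$, and so $\gamma^2=\id$.
Finally, a failure of (B$'$) or (C$'$) in $G$ maps to a failure in
$G/N$.
\end{proof}

Let $F=\langle\xx,\yy\rangle$ be the free group
$\pi_1(\mathbb P^1\setminus\{-1,1,\infty\},0)$, where $\xx,\yy$ are the
standard loops around $-1$ and $1$. For a mixed Beauville structure
$u$, the epimorphism $F\to H$, $(\xx,\yy)\mapsto(x,y)$, defines an
$H$-covering $C\to\mathbb P^1$ of genus at least $2$. The formulas
\begin{equation}\label{eq:action}
h(z_1,z_2)=(hz_1,ghg^{-1}z_2)\quad(h\in H),\qquad
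g(z_1,z_2)=(z_2,g^2z_1)
\end{equation}
give a free action of $G$ on $C\times C$, with quotient $S(u)$; see
\cite{BCG1}. This is the unique minimal realisation of $S(u)$ in the
sense of \cite{Cat}. In particular, $S(u)$ determines $G$, and every
holomorphic or antiholomorphic automorphism of $S(u)$ lifts to one of
$C\times C$ which normalises $G$ and preserves or exchanges the
factors.

The reflections $t\mapsto\bar t$ and $t\mapsto-\bar t$ of $\mathbb P^1$
induce the involutions
$$\iota:(\xx,\yy)\mapsto(\xx^{-1},\yy^{-1}),\qquad
\iota':(\xx,\yy)\mapsto(\yy^{-1},\xx^{-1})$$
of $F$. We need the following form of \cite[Proposition 4.7]{BCG1}.

\begin{lemma}\label{lem:real}
Let $u=(G,H,(x,y))$ be a mixed Beauville structure.
\begin{itemize}
\item[(a)] If some $\psi\in{\rm Aut}(G)$ with $\psi^2=\id$ maps $(x,y)$
to $(x^{-1},y^{-1})$ or to $(y^{-1},x^{-1})$, then $S(u)$ is real.
\item[(b)] If $S(u)\cong\overline{S(u)}$, then some
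$\psi\in{\rm Aut}(G)$ either maps $(x,y)$ to $(x^{-1},y^{-1})$, or maps
one of the pairs $(a,b)=(x,y)$, $(y,z)$, $(z,x)$ to $(b^{-1},a^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The relevant reflection has a lift to $C$ which fixes the base
point. This lift is an antiholomorphic involution inducing $\psi$ on
$H$. So $H\rtimes\langle\psi\rangle$ acts on $C$, and the formulas
\eqref{eq:action} define an action of $G\rtimes\langle\psi\rangle$ on
$C\times C$. The involution $\psi$ acts antiholomorphically and
descends to $S(u)$.

(b) Lift an antiholomorphic automorphism of $S(u)$ to $C\times C$.
After composing with $g$ if necessary, the lift preserves the factors.
Its first component induces an antiholomorphic automorphism of
$\mathbb P^1$ which permutes the branch points. Passing to the third
power, we may assume that this permutation is trivial or a
transposition. In the first case the automorphism is $t\mapsto\bar t$.
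In the second it is $t\mapsto-\bar t$, after a cyclic relabelling of
the branch points. Composing with an element of $H$, we arrange that
the first component fixes the base point of $C$. Conjugation by the
resulting map is the required $\psi$.
\end{proof}

\section{The groups $G_n$ and $H_n$}\label{sec:groups}

Let $\OO$ be the ring of Hurwitz quaternions, spanned over $\Z$ by
$1,i,j,k$ and
$$\omega=\tfrac12(1+i+j-k).$$
Let $\pp=(1+i)\OO=\OO(1+i)$. Recall that $\pp^m$ consists of the
elements with norm divisible by $2^m$, that $\pp^2=2\OO$, and that
$\OO/\pp\cong\F_4$. The elements $0,1,\omega$ are distinct modulo
$\pp$, and all elements of $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ are
congruent to $1$. We write
$$\pp/2\OO=\{0,\II,\JJ,\KK\},$$
where $\II,\JJ,\KK$ are the classes of $1+i$, $1+j$, $1+k$. Thus
$\II+\JJ=\KK$.

For $m\ge2$, define
$$\Lambda_{2m}=\pp^m,\qquad\Lambda_{2m+1}=\pp^{m+1}+\Z(1+i)^m.$$
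Each of these lattices has index $2$ in the previous one. They are
stable under left and right multiplication by elements of $1+\pp$. Note
that
$$\Lambda_4=2\OO,\quad\Lambda_6=2\pp,\quad\Lambda_8=4\OO,\quad
\Lambda_{11}=8\OO+4\Z(1+i).$$

Consider the following affine maps of the space of real quaternions:
$$x(v)=iv,\qquad y_d(v)=j(v-d)+d,\qquad g(v)=vi+1+k.$$
We use two values of $d$, namely $1$ and $i+j+k$. Both lie in $1+2\OO$.
Put $y=y_1$ and
$$H=\langle x,y\rangle,\qquad G=\langle x,y,g\rangle.$$
We write $t_a(v)=v+a$ and $\rho_a(v)=2a-v$, and we identify a lattice
with its group of translations. The maps $x$, $y_d$, $xy_d$ have the
fixed points $0$, $d$, $\omega d$, and their linear parts are the left
multiplications by $i,j,k$. Hence
\begin{equation}\label{eq:squares}
x^2=\rho_0,\qquad y_d^2=\rho_d,\qquad(xy_d)^2=\rho_{\omega d}.
\end{equation}

Since $\rho_a\rho_0=t_{2a}$, the group $H$ contains $t_2$,
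$t_{2\omega}$ and their conjugates, and therefore all of $2\OO$. Modulo
$2\OO$ we have $x^2=y^2=(xy)^2$, which are defining relations of $Q_8$.
So taking linear parts gives $H/2\OO\cong Q_8$. Direct substitution
shows that
\begin{equation}\label{eq:g}
gxg^{-1}=t_{2(\omega-i+k)}\,x,\qquad gyg^{-1}=t_{2k}\,y,\qquad
g^2=t_{1+i+j+k}\,x^2.
\end{equation}
These three elements lie in $H$. The linear part of $g$ is not a left
multiplication, so $g\notin H$, and $H$ has index $2$ in $G$. We define
$$G_n=G/\Lambda_n,\qquad H_n=H/\Lambda_n,\qquad T=(x,y),\qquad
T'=(x,y_{i+j+k}),$$
and denote elements and their images by the same letters. Then
$|G_n|=16\cdot2^{n-4}=2^n$.

We have $y_d=t_{(1-j)(d-1)}\,y$. The translations in $2\OO$ are
products of squares in $H$, so they lie in the Frattini subgroup
$\Phi(H_n)$. Hence both $T$ and $T'$ generate $H_n$, which is property
(A). By \eqref{eq:squares}, both pairs have signature $(4,4,4)$.

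\section{Proof of properties (B) and (C)}\label{sec:BC}

Let $n\ge8$. By Lemma~\ref{lem:crit}, it suffices to check (B$'$) and
(C$'$) in $G_8=G/4\OO$.

The group $G$ acts on the sixteen points of $\OO/2\OO$, and it
preserves each residue class modulo $\pp$. For $a,b\in\OO$, we have
$\rho_a=\rho_b$ in $G_8$ if and only if $a\equiv b\bmod2\OO$. Moreover,
$\gamma\rho_a\gamma^{-1}=\rho_{\gamma(a)}$ for $\gamma\in G$. By
\eqref{eq:squares}, the set $\Omega$ corresponds, for both $T$ and
$T'$, to the union of the $H$-orbits of $0,1,\omega$ in $\OO/2\OO$.

Now $H$ acts on $\OO/2\OO$ through $Q_8/\{\pm1\}$, and these three
points are fixed by $x$, $y$, $xy$, respectively. Their orbits are
therefore read off from
$$y(0)=1-j,\qquad x(1)-1=i-1,\qquad x(\omega)-\omega=k-1.$$
On the other hand,
$$g(0)=1+k,\qquad g(1)-1=i+k,\qquad g(\omega)-\omega=k-j.$$
This gives the following table in $\OO/2\OO$:
\begin{center}
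\begin{tabular}{c|c|c}
$a$ & $H$-orbit of $a$ & $g(a)$\\ \hline
$0$ & $\{0,\ \JJ\}$ & $\KK$\\
$1$ & $\{1,\ 1+\II\}$ & $1+\JJ$\\
$\omega$ & $\{\omega,\ \omega+\KK\}$ & $\omega+\II$
\end{tabular}
\end{center}
The rows lie in different classes modulo $\pp$, so none of the points
$g(a)$ belongs to any of the three orbits. As $g$ permutes the
$H$-orbits, (B$'$) follows.

For (C$'$), note that modulo $2\OO$ the map $x$ fixes $\KK$, and $y$
sends $\KK$ to $\II$. Hence every $\gamma\in Hg$ has the form
\begin{equation}\label{eq:coset}
\gamma(v)=qvi+s,\qquad s\equiv
\begin{cases}1+k\bmod2\OO,&\text{if }q=\pm1,\pm i,\\
1+i\bmod2\OO,&\text{if }q=\pm j,\pm k.\end{cases}
\end{equation}
If $q=\pm1$, then $\gamma^2$ has linear part $-1$. Otherwise $\gamma^2$
is the translation by $(qs-si)i$. Modulo $2\pp$, the element $qs-si$ is
unchanged if we change the sign of $q$ or add an element of $2\OO$ to
$s$. For $(q,s)=(i,1+k)$, $(j,1+i)$, $(k,1+i)$ it equals
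$$-2j,\qquad1-i+j-k,\qquad1-i+j+k,$$
respectively. These elements have norm $4$, so they are not in $2\pp$.
Thus $\gamma^2\notin4\OO$ in all cases, which is (C$'$).

We have shown that $u_n$ and $u_n'$ are mixed Beauville structures for
all $n\ge8$.

\section{Proof of the reality statements}

\subsection*{Part (i)}
The involution $\sigma(v)=kvk^{-1}$ preserves each $\Lambda_n$ and
satisfies
$$\sigma x\sigma^{-1}=x^{-1},\qquad\sigma y\sigma^{-1}=y^{-1},\qquad
\sigma g\sigma^{-1}=gx^2.$$
So it induces an automorphism of $G_n$ as in Lemma~\ref{lem:real}(a),
and $S(u_n)$ is real.

\subsection*{Part (ii)}
Let $n\ge11$ and $d=i+j+k$. Suppose that $\psi\in{\rm Aut}(G_n)$ is as
in Lemma~\ref{lem:real}(b) for the pair $(x,y_d)$. Then
$\psi(H_n)=H_n$.

We first exclude the second alternative of that lemma. In
$H_6=H/2\pp$, the involutions $\rho_a$ ($a\in\OO$) depend only on
$a\bmod\pp$. They are therefore central, and they generate a subgroup
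of index $4$. So the commutator subgroup of $H_6$ has order $2$. Since
$|H_6|=32$ and $x^4=y^4=\id$, the groups $H_6$ and $H_n$ have the same
abelianisation $(\Z/4\Z)^2$, with basis $x,y$. In it, $t_{2a}$ depends
only on $a\bmod\pp$, and \eqref{eq:squares} gives $t_2=2x+2y$ and
$t_{2\omega}=2y$. By \eqref{eq:g}, the element $g$ acts on it as
$1+2A$, where
$$A:x\mapsto y,\quad y\mapsto x+y$$
has order $3$ in ${\rm GL}(2,\F_2)$. As $\psi(g)\in gH_n$, the map
induced by $\psi$ on $H_n/\Phi(H_n)$ commutes with $A$, so it cannot
have order $2$. It follows that $\psi(x)=x^{-1}$ and
$\psi(y_d)=y_d^{-1}$.

For the rest of the proof, we allow odd denominators in $\OO$, $\pp$
and $\Lambda_n$, and we add the new translations in $2\OO$ to $G$ and
$H$. This changes neither $G_n$ nor the congruences above. Let
$$e=d^{-1}kd=\tfrac13(2i+2j-k),\qquad\tau(v)=kve^{-1}.$$
Since $e\equiv1\bmod\pp$, the map $\tau$ preserves all our lattices. It
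fixes $0$ and $d$, so it conjugates $x$ and $y_d$ to their inverses.
Hence $\tau$ normalises $H$ and induces $\psi$ on $H_n$. The linear
part of $g'=\tau g\tau^{-1}$ is right multiplication by
$$i'=eie^{-1}=\tfrac43e-i.$$
Let $\gamma\in G\setminus H$ represent $\psi(g)$. Then $g'$ and
$\gamma$ induce the same automorphism of $H_n$, and their squares agree
in $H_n$. Both statements pass to $H_{11}$.

Write $\gamma$ as in \eqref{eq:coset}. Since $g'$ acts trivially on
$H/2\OO\cong Q_8$, we have $q=\pm1$. The linear part of
$f=g'\gamma^{-1}$ is then right multiplication by $\pm(1+\frac43ie)$.
As $f$ commutes with $x$ and $y_d$ modulo $\Lambda_{11}$, we obtain
\begin{equation}\label{eq:f}
(1-i)f(0)\in\Lambda_{11},\qquad(1-j)(f(d)-d)\in\Lambda_{11}.
\end{equation}
Since $\Lambda_{11}\subset4\pp$, both $f(0)$ and $f(d)-d$ lie in
$4\OO$. This forces the plus sign, so that
$$f(v)=v+4(v\alpha+\beta),\qquad
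\alpha=\tfrac13ie\equiv1\bmod\pp,\quad\beta\in\OO.$$
Now \eqref{eq:f} says that $(1-i)\beta$ and $(1-j)(1+\beta)$ lie in
$\{0,\II\}$ modulo $2\OO$. The first condition gives $\beta\equiv0$ or
$1\bmod\pp$, and the second excludes $\beta\equiv0$. So
$\beta\equiv1\bmod\pp$.

Let $c$ be the fixed point of $\gamma$. From $c(1\mp i)=s$ we get
$c\in\OO$ and $c(1+i)\equiv\KK\bmod2\OO$. We have $g'(c)=c+\delta$ with
$\delta=4(c\alpha+\beta)$, and hence $g'^2(c)=c+\delta(1+i')$. Both
$g'^2$ and $\gamma^2$ have linear part $-1$, so $g'^2\gamma^{-2}$ is
the translation by $\delta(1+i')$. But
$$\tfrac14\delta(1+i')\equiv(c+1)(1+i)\equiv\KK+\II=\JJ\mod2\OO.$$
Thus $g'^2\ne\gamma^2$ in $H_{11}$. This contradiction completes the
proof of Theorem~\ref{thm:main}.\qed

\section{Structures with a prescribed quotient}\label{sec:quot}

We turn to Theorem~\ref{thm:count}, and drop the notation of the last
three sections. Let $J$ be the augmentation ideal of $\F_2[F]$, and let
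$$D_m=\{f\in F\mid f-1\in J^m\}$$
be the Zassenhaus filtration. Each $F/D_m$ is a finite $2$-group, and
every normal subgroup of $2$-power index contains some $D_m$. If $m$ is
a power of $2$, then $D_m$ contains all $m$-th powers and all
commutators of length at least $m$. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{prop}\label{prop:quot}
Let $m\ge4$ be a power of $2$. There is a normal subgroup $U_m$ of $F$,
whose index is a power of $2$ less than $2^{3m^2}$, with the following
property. For every normal subgroup $N\supset D_m$ of $F$, there is a
mixed Beauville structure
$$u(N)=\bigl(G(N),\,F/(N\cap U_m),\,(\xx,\yy)\bigr).$$
If $\iota'(N)=N$, then $S(u(N))$ is real.
\end{prop}

\begin{proof}
We first construct one structure, using the Magnus representation
\cite{Mag}. Let $Q=\langle X,Y\rangle\cong(\Z/m\Z)^2$ and $R=\F_2[Q]$.
With $\xi=1+X$ and $\eta=1+Y$, we have $R=\F_2[\xi,\eta]/(\xi^m,\eta^m)$,
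and $\nu=\xi^{m-1}\eta^{m-1}$ is the sum of all elements of $Q$. Let
$H^*$ be the subgroup of $(Re_1\oplus Re_2)\rtimes Q$ generated by
$x=(e_1,X)$ and $y=(e_2,Y)$, and let $U_m$ be the kernel of $F\to H^*$.
Its index is at most $m^22^{2m^2}<2^{3m^2}$. Put
\begin{gather*}
a=x^m=\xi^{m-1}e_1,\qquad b=y^m=\eta^{m-1}e_2,\\
w=\xi^{m-2}\eta^{m-1}e_1+\xi^{m-1}\eta^{m-2}e_2.
\end{gather*}
Since $[x,y]=\eta e_1+\xi e_2$, the element $w$ is a commutator of
length $2m-2$ in $x$ and $y$.

Let $\delta$ be the $R$-linear map with $\delta(e_1)=b$ and
$\delta(e_2)=a$. Then
$$\delta(a)=\nu e_2,\qquad\delta(b)=\nu e_1,\qquad\delta(w)=0.$$
The automorphism $\varphi(v,q)=(v+\delta(v),q)$ satisfies
$\varphi(x)=bx$ and $\varphi(y)=ay$, so it preserves $H^*$. It fixes
$w$. From $\xi w=\nu e_1$ and $\eta w=\nu e_2$, we see that $\varphi^2$
is conjugation by $w$ on $H^*$. So there is a group
$G^*=H^*\cup H^*g$ in which $g$ acts on $H^*$ as $\varphi$, and $g^2=w$.

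{\em Property {\rm(B$'$)}.} The elements $x,y,xy$ have order $2m$. The
set $\Omega$ consists of the $Q$-multiples of $a$, $b$ and
$$(xy)^m=(1+XY)^{m-1}(e_1+Xe_2).$$
Each coordinate of such a vector is a sum of at most $m$ elements of
$Q$. The map $\varphi$ adds $\nu e_2$, $\nu e_1$ and $\nu(e_1+e_2)$ to
them, respectively. The result has a coordinate with at least $m^2-m>m$
terms, so it is not in $\Omega$.

{\em Property {\rm(C$'$)}.} Every $h=(v,q)\in H^*$, with
$v=v_1e_1+v_2e_2$, satisfies
\begin{equation}\label{eq:fox}
v_1\xi+v_2\eta=1+q,
\end{equation}
as this holds for $x,y$ and is preserved under products. Suppose that
$(hg)^2=\id$. Then $q^2=1$ and
\begin{equation}\label{eq:inv}
(1+q)v+q\delta(v)=w.
\end{equation}
If $q=1$, then \eqref{eq:fox} gives $v_1\in(\eta,\xi^{m-1})$. The
second coordinate on the left of \eqref{eq:inv} is then
$v_1\eta^{m-1}\in\F_2\nu$, which differs from that of $w$. If $q\ne1$,
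we may assume by symmetry that $q\in X^{m/2}\langle Y^{m/2}\rangle$.
Reducing \eqref{eq:fox} modulo $\xi$ shows that $v_2\in(\xi,\eta)$,
because $m\ge4$. Reducing it modulo $\eta$ shows that
$(1+q)v_1\equiv\xi^{m-1}$. So, modulo $\eta$, the first coordinate of
\eqref{eq:inv} reads $\xi^{m-1}\equiv0$, which is false.

{\em Reality.} The assignments
$$X\mapsto Y^{-1},\quad Y\mapsto X^{-1},\quad e_1\mapsto Y^{-1}e_2,
\quad e_2\mapsto X^{-1}e_1$$
define an involutory automorphism $\psi$ of the semidirect product with
$\psi(x)=y^{-1}$ and $\psi(y)=x^{-1}$. It exchanges $a$ and $b$. The
map $\psi\varphi\psi$ sends $x$ to $xb$ and $y$ to $ya$, so on $H^*$ it
is conjugation by $abg$. Also,
$$\psi(w)=w+\nu(e_1+e_2)=(abg)^2.$$
Hence $\psi$ extends from $H^*$ to $G^*$ by $\psi(g)=abg$, and
$\psi^2=\id$.

{\em The group $G(N)$.} Let $H(N)\subset H^*\times F/N$ be generated by
$(x,\xx N)$ and $(y,\yy N)$, so that $H(N)\cong F/(N\cap U_m)$. As
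$N\supset D_m$, this group contains $(a,\id)$, $(b,\id)$ and $(w,\id)$.
Therefore it has index $2$ in
$$G(N)=\langle H(N),(g,\id)\rangle\subset G^*\times F/N.$$
The projection $G(N)\to G^*$ preserves the orders of the two generators
and of their product, so Lemma~\ref{lem:crit} applies. If
$\iota'(N)=N$, then $\psi\times\iota'$ preserves $G(N)$, and
Lemma~\ref{lem:real}(a) applies.
\end{proof}

\section{The lower bounds}\label{sec:lower}

We produce normal subgroups from modules, as is done in \cite{BS}. We
use the following classical facts (see \cite{Laz}). The graded algebra
$\bigoplus D_c/D_{c+1}$ is the free restricted Lie algebra over $\F_2$
on two generators. The ordinary Lie algebra generated by them is free.
Its part of degree $c$ has dimension $w_c\sim2^c/c$, and it is all of
$D_c/D_{c+1}$ if $c$ is odd. For all $c$, we have
$\dim D_c/D_{c+1}\sim2^c/c$.

\begin{lemma}\label{lem:many}
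Fix an even integer $L\ge6$. For all large $k$, the group $F$ has at
least $2^{k^2L(L-3)/2}$ normal subgroups $N$ with
$$2^{kL}\le|F:N|\le2^{k(L+17)}$$
which contain $D_{c+L}$, where $c=O(\log k)$. It has at least
$2^{k^2L(L-4)/4}$ such subgroups with $\iota'(N)=N$.
\end{lemma}

\begin{proof}
Let $\Gamma=F\rtimes\langle\iota'\rangle=\langle\xx\rangle*\langle\iota'\rangle$.
The algebra $B=\F_2[\Gamma]/J^L\F_2[\Gamma]$ has dimension $2(2^L-1)$.
Let $c$ be the least odd integer with $2^c/c\ge4k$. For large $k$, we
have $c\ge L$ and $2^c/c<16k$. Then $D_c/D_{c+L}$ is elementary abelian
and is a $B$-module.

The involution $\iota'$ exchanges the two generators of the Lie
algebra, and so it exchanges the components of bidegree $(i,c-i)$ and
$(c-i,i)$. As $c$ is odd, $D_c/D_{c+1}$ is a free
$\F_2[\langle\iota'\rangle]$-module of rank $r=w_c/2$. Let
$M/D_{c+L}$ be the $B$-module generated by lifts of a basis. Taking
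repeated commutators with $\xx$ and $\yy$, we see that its dimension is
at least
$$w_c+\dots+w_{c+L-1}=r\dim B-o(r).$$
This has two consequences. First,
$$\log_2|F:M|\le(1+o(1))\,2^c/c\le17k.$$
Second, the kernel of $B\otimes\F_2^r\to M/D_{c+L}$ has dimension
$o(r)$. Since $\dim B$ is fixed, this kernel lies in $B\otimes W$ for a
subspace $W\subset\F_2^r$ of dimension $o(r)$. So $M/D_{c+L}$ maps onto
a free $B$-module of rank $r-o(r)\ge k$. It follows that every module
over $\F_2[F]$ or $\F_2[\Gamma]$ which has $k$ generators and is
annihilated by $J^L$ is isomorphic to $M/N$, for some
$N\supset D_{c+L}$ that is normal in $F$ or $\Gamma$, respectively.

Let $E=(\F_2[t]/(t^L))^k$, with $\xx$ acting as $1+t$. We obtain such
an $F$-module by letting $\yy$ act as $1+\theta$, for any $\F_2$-linear
map $\theta$ with $\theta(t^iE)\subset t^{i+1}E$ for all $i$. There are
$2^{k^2L(L-1)/2}$ choices. We obtain such a $\Gamma$-module by letting
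$\iota'$ act as $1+\theta$, for any $\F_2$-linear map
$\theta:E/t^{L/2}E\to t^{L/2}E$. Here there are $2^{k^2L^2/4}$ choices.
An isomorphism between two of these modules commutes with $t$, so it is
determined by the images of $k$ elements. Hence each isomorphism class
occurs at most $2^{k^2L}$ times. Different classes give different
subgroups $N$.
\end{proof}

Now fix $L$, let $n$ be large, and put $k=\lfloor n/(L+18)\rfloor$. Let
$m$ be the least power of $2$ with $m\ge c+L$ and $|F:D_m|\ge2^n$. Then
$m=O(\log n)$, so $3m^2\le k$. For every $N$ in Lemma~\ref{lem:many},
Proposition~\ref{prop:quot} gives $|G(N)|\le2^n$.

Join $N$ to $D_m$ by a chain of normal subgroups of $F$ with successive
indices $2$. If $N$ is $\iota'$-invariant, choose them all
$\iota'$-invariant, which is possible because $\Gamma/D_m$ is a finite
$2$-group. At each step the order of $G(\cdot)$ stays the same or
doubles. So the chain contains a subgroup $N'$ with $|G(N')|=2^n$, and
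$S(u(N'))$ is real in the invariant case.

We can recover $N$ from the generating pair of $H(N')$ and the image of
$N$ in $H(N')$. This image has order at most $2^{n-kL}$, so it is
generated by $n-kL$ elements. Thus a given abstract group of order
$2^n$ arises as $G(N')$ from at most $2^{2n+n(n-kL)}$ subgroups $N$.
Since $kL/n\to L/(L+18)$, and $L$ is arbitrarily large, we obtain at
least $2^{n^2/2-o(n^2)}$ mixed Beauville groups of order $2^n$, and at
least $2^{n^2/4-o(n^2)}$ with a real surface.

\section{The upper bounds}

Let $\Gamma$ be one of the groups
$$F,\qquad F\rtimes\langle\iota'\rangle\cong\Z*\Z/2\Z,\qquad
F\rtimes\langle\iota\rangle\cong\Z/2\Z*\Z/2\Z*\Z/2\Z.$$
Thus $\Gamma$ is the free product of $\alpha$ infinite cyclic groups
and $\beta$ groups $\langle s_i\rangle$ of order $2$, where
$(\alpha,\beta)=(2,0)$, $(1,1)$ or $(0,3)$. Put
$$\mu=\frac{\alpha-1}2+\frac\beta4,$$
which equals $\frac12$, $\frac14$, $\frac14$ in the three cases.

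\begin{prop}\label{prop:upper}
The group $\Gamma$ has at most $2^{\mu n^2+o(n^2)}$ normal subgroups of
index $2^n$.
\end{prop}

For $\Gamma=F$, this is Jaikin-Zapirain's bound. Our argument is a
version, twisted by sign characters, of the estimate for Schur
multipliers of $p$-groups in \cite{GNY}.

Let $\Gamma_0$ be the subgroup generated by all squares in $\Gamma$.
For $S\subset\{1,\dots,\beta\}$, let $\chi_S:\Gamma\to\{\pm1\}$ be the
character which is $-1$ on the $s_i$ with $i\in S$, and $1$ on the
generators of the other free factors. It is trivial on $\Gamma_0$. For
a normal subgroup $N$ of $\Gamma$ with $N\subset\Gamma_0$, let
$$C_i(N)=\{c\in\Gamma\mid[c,s_i]\in N\},$$
and let $R_S(N)\subset N$ be generated by the elements
$$\gamma a\gamma^{-1}a^{-\chi_S(\gamma)}\quad(a\in N,\ \gamma\in\Gamma),
\qquad[c,s_i]\quad(i\notin S,\ c\in C_i(N)).$$
The elements of the first kind generate a normal subgroup, modulo which
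$N$ is abelian and $\Gamma$ acts on it by $\chi_S$. So $R_S(N)$ is
normal in $\Gamma$ as well.

Suppose that $N'\subset N$ is normal in $\Gamma$ and $|N:N'|=2$. The
map $c\mapsto[c,s_i]N'$ is a homomorphism $C_i(N)\to N/N'$ with kernel
$C_i(N')$. We call
$$S'=\{i\mid C_i(N')\ne C_i(N)\}$$
the {\em type} of the step $N\supset N'$. Clearly
$R_{S'}(N)\subset N'$.

\begin{lemma}\label{lem:step}
If the step $N\supset N'$ has type $S'$, then for every $S$,
$$\log_2|R_S(N):R_S(N')|\le\alpha+|S\triangle S'|,$$
where $\triangle$ denotes the symmetric difference.
\end{lemma}

\begin{proof}
The group $A=N/R_S(N')$ has the central subgroup $A'=N'/R_S(N')$ of
index $2$. So it is abelian, and we write it as a $\Gamma$-module. For
$\gamma\in\Gamma$, the map $\gamma-\chi_S(\gamma)$ vanishes on $A'$.
Its image has order at most $2$ and lies in $A'$, so it is a submodule.
Consequently $R_S(N)/R_S(N')$ is generated by these images for the
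$\alpha+\beta$ generators $\gamma$ of the free factors, together with
the classes of $[c,s_i]$ for $i\notin S$ and $c\in C_i(N)$.

Each generator of infinite order contributes a subgroup of order at
most $2$. Now consider $s_i$. If $i\notin S$, then $(s_i-1)A=0$, since
$N\subset C_i(N')$. If $i\in S'$, choose
$c_i\in C_i(N)\setminus C_i(N')$. The class $b_i$ of $[c_i,s_i]$ lies
in $A\setminus A'$, and $s_ib_i=-b_i$ because $s_i^2=\id$. There are
four cases.
\begin{itemize}
\item If $i\in S\cap S'$, then $s_i+1$ vanishes on $A'$ and on $b_i$,
so there is no contribution.
\item If $i\notin S\cup S'$, then $C_i(N)=C_i(N')$, and again there is
no contribution.
\item If $i\in S\setminus S'$, the contribution is $(s_i+1)A$, of order
at most $2$.
\item If $i\in S'\setminus S$, the identity
$[c_ic,s_i]=c_i[c,s_i]c_i^{-1}[c_i,s_i]$, for $c\in C_i(N')$, shows
that the contribution is $\langle b_i\rangle$. As $s_i$ both fixes and
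inverts $b_i$, this has order at most $2$.
\end{itemize}
Adding up the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
A subgroup $N$ is generated by $N\cap\Gamma_0$ and at most three
further elements. So, at the cost of a factor $2^{O(n)}$ and a bounded
change of $n$, we need only count normal subgroups $N\subset\Gamma_0$.

Fix $q\ge1$, and let $\Gamma_0=\Delta_1\supset\Delta_2\supset\cdots$ be
the lower central series of $\Gamma_0$. The group $\Gamma/\Delta_{q+1}$
is polycyclic, so all its subgroups can be generated by
$\kappa=\kappa(q)$ elements. Given $N$ of index $2^n$ in $\Gamma$,
choose $p\le q$ with $|N\Delta_p:N\Delta_{p+1}|\le2^{n/q}$. Then choose
a chain
$$N\Delta_p=N_0\supset N_1\supset\dots\supset N_h=N$$
of normal subgroups of $\Gamma$ with successive indices $2$, and let
$S_j$ be the type of $N_{j-1}\supset N_j$. The subgroup $N_0$ is
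reached from $\Gamma$ in at most $n$ steps of index $2$, with at most
$2^\kappa$ choices each. So there are $2^{O_q(n)}$ possibilities for
$N_0$, $h$ and $S_1,\dots,S_h$. We fix these data.

Let $0\le j<h$, and write $S=S_{j+1}$ and $R_l=R_S(N_l)$. We have
$R_0\supset[N_0,\Gamma_0]\supset\Delta_{p+1}$. Therefore
$N_j/(N_j\cap R_0)$ is generated by $\kappa$ elements, and
$|N_0:R_0N_j|\le2^{n/q}$. Moreover,
$$|N_j\cap R_0:R_j|=2^{-j}\,|R_0:R_j|\,|N_0:R_0N_j|.$$
By Lemma~\ref{lem:step}, the minimal number of generators of $N_j/R_j$
is at most
$$d_j=\kappa+\frac nq+\sum_{l=1}^j\bigl(\alpha-1+|S_l\triangle S_{j+1}|\bigr).$$
Since $N_{j+1}\supset R_j$, there are at most $2^{d_j}$ choices for
$N_{j+1}$ once $N_j$ is known. If the index $i$ lies in exactly $r_i$
of the sets $S_1,\dots,S_h$, then
\begin{align*}
\sum_{j=0}^{h-1}d_j
&=h\Bigl(\kappa+\frac nq\Bigr)+(\alpha-1)\binom h2
+\sum_{i=1}^\beta r_i(h-r_i)\\
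&\le\mu n^2+\frac{n^2}q+O_q(n).
\end{align*}
As $q$ is arbitrary, the proposition follows.
\end{proof}

\section{Completing the count}

Up to isomorphism, a mixed Beauville structure $u=(G,H,(x,y))$ with
$|G|=2^n$ is determined by the kernel $N$ of $F\to H$ and the three
elements $gxg^{-1}$, $gyg^{-1}$, $g^2$ of $H$. By
Proposition~\ref{prop:upper}, there are at most $2^{n^2/2+o(n^2)}$ such
structures.

Suppose that $S(u)\cong\overline{S(u)}$. By Lemma~\ref{lem:real}(b),
after a cyclic permutation of $x,y,z$, the kernel $N$ is invariant
under $\iota$ or $\iota'$. It is then a normal subgroup of index $2^n$
in $F\rtimes\langle\iota\rangle$ or $F\rtimes\langle\iota'\rangle$. So
there are at most $2^{n^2/4+o(n^2)}$ structures of this kind.

These numbers bound both the groups and the surfaces from above. The
matching lower bounds for groups were proved in
Section~\ref{sec:lower}. They also hold for surfaces, since $S(u)$
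determines $G$. Theorem~\ref{thm:count} follows.\qed

\begin{rmk}
We do not claim that $11$ is the smallest $n$ for which some mixed
Beauville group of order $2^n$ gives a surface not biholomorphic to its
conjugate. Also, Theorem~\ref{thm:count} concerns the logarithms of the
numbers involved. It does not say that a positive proportion of
$2$-generator $2$-groups occur as $H$.
\end{rmk}

\end{document}
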